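\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\me}[1]{\mathrm{e}^{#1}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The density of relativistic atoms: An elementary proof]{Upper bounds for the density\\ of noninteracting relativistic atoms:\\ An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give short proofs of the bounds of Frank and Merz on the density of all bound states of the Chandrasekhar--Coulomb and Dirac--Coulomb operators, including the critical couplings. The method is a maximum principle for the square root of the density. It needs neither heat kernel bounds for Hardy operators nor density bounds in individual angular momentum channels.
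\end{abstract}

\maketitle


\section{Introduction and main results}

\subsection{The Chandrasekhar--Coulomb operator}

Kato's inequality (see \cite{Herbst}) states that
\begin{equation}
	\label{eq:kato}
	\sqrt{-\Delta} \geq \tfrac2\pi\, |x|^{-1}
	\qquad\text{as quadratic forms on}\ H^{1/2}(\R^3) \,.
\end{equation}
For $0<\kappa\leq 2/\pi$ it allows one to define
$$
C_\kappa := \sqrt{1-\Delta} - 1 - \kappa\, |x|^{-1} \quad \text{in} \ L^2(\R^3)
$$
as the Friedrichs extension from $C_c^\infty(\R^3)$. Below zero this operator has only discrete spectrum. We write $\one_{(-\infty,0)}(C_\kappa)(x,x):=\sum_n|\psi_n(x)|^2$, where the eigenfunctions $\psi_n$ form an orthonormal basis of the negative spectral subspace. As we shall see, they are continuous away from the origin.

The singularity of this density is governed by the function
$$
\Phi(\sigma) := (1-\sigma)\tan\frac{\pi\sigma}{2} \quad\text{for}\ 0<\sigma<1 \,,
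\qquad \Phi(1):=\frac2\pi \,,
$$
which is an increasing bijection from $(0,1]$ to $(0,2/\pi]$; see \eqref{eq:riesz}. The purpose of this paper is to give an elementary proof of the following result of Frank and Merz \cite[Theorem~1.1]{FM}.

\begin{theorem}
	\label{main}
	Given $0<\kappa\leq 2/\pi$, define $\eta_\kappa\in(0,1]$ by $\Phi(\eta_\kappa)=\kappa$. Then, with a finite constant $A_\kappa$ depending only on $\kappa$,
	$$
	\one_{(-\infty,0)}(C_\kappa)(x,x) \leq A_\kappa
	\begin{cases}
		|x|^{-2\eta_\kappa} & \text{if}\ 0<|x|\leq 1 \,,\\
		|x|^{-3/2} & \text{if}\ |x|>1 \,.
	\end{cases}
	$$
\end{theorem}

\begin{remark}
	(a) The idea of the proof is to divide the square root of the density by an explicit function of the expected size and to look at a point $x_0$ where the quotient is maximal. The explicit function is a strict supersolution near the origin, so $x_0$ cannot be close to the origin. Duhamel's formula for the \emph{free} semigroup at time $|x_0|/64$, combined with Bessel's inequality, then bounds the maximum.\\
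	(b) This one argument covers small and large $|x|$, and the critical value $\kappa=2/\pi$ needs no separate treatment. Besides \eqref{eq:kato} we use only textbook analysis.
\end{remark}


\subsection{The Dirac--Coulomb operator}

The method also applies to
$$
D_\nu := -i\balpha\cdot\nabla + \beta - \nu\,|x|^{-1}
\quad\text{in}\ L^2(\R^3:\C^4) \,, \qquad 0<\nu\leq 1 \,,
$$
where $\alpha_1,\alpha_2,\alpha_3,\beta$ are anticommuting Hermitian $4\times4$ matrices with square one. As in \cite{FM}, we take the distinguished selfadjoint realization \cite{Nenciu,EstebanLoss}. The density of its bound states, whose energies lie in $[0,1)$, is defined as before. We recover \cite[Theorem~1.3]{FM}, with a constant that does not depend on $\nu$.

\begin{theorem}
	\label{main2}
	Given $0<\nu\leq1$, put $\Sigma_\nu:=1-\sqrt{1-\nu^2}$. Then, with a finite absolute constant $A$,
	$$
	\tr_{\C^4}\one_{[0,1)}(D_\nu)(x,x) \leq A
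	\begin{cases}
		|x|^{-2\Sigma_\nu} & \text{if}\ 0<|x|\leq 1 \,,\\
		|x|^{-3/2} & \text{if}\ |x|>1 \,.
	\end{cases}
	$$
\end{theorem}


\subsection{Background: earlier proofs and related ideas}

The two densities describe the innermost electrons of a heavy atom. This is the content of the relativistic strong Scott conjecture, proved by Frank, Merz, Siedentop and Simon \cite{FMSS} for the Chandrasekhar model and by Merz and Siedentop \cite{MS} for the Furry model. For subcritical coupling, those papers contain the bound $|x|^{-3/2}$ at infinity and nonoptimal bounds at the origin. The power $3/2$ is the one found by Heilmann and Lieb \cite{HL} for the nonrelativistic Bohr atom. The optimal exponents at the origin and the critical cases are due to \cite{FM}.

The proof of Theorem \ref{main} in \cite{FM} has two parts. For $|x|\leq1$ it rests on the sharp heat kernel bounds of Bogdan, Grzywny, Jakubowski and Pilarczyk \cite{BGJP} for $\sqrt{-\Delta}-\kappa|x|^{-1}$. For $|x|>1$ it sums over angular momenta $\ell$. Large $\ell$ are treated with eigenvalue bounds and a resolvent estimate from \cite{FMSS}, and small $\ell$ with the analogue of \cite{BGJP} at fixed angular momentum. The proof of Theorem \ref{main2} there combines these tools with estimates for Laguerre polynomials and with operator inequalities for $D_\nu$. None of these results is used below. On the other hand, \cite{FM} also contains bounds for each channel, and small-distance bounds for other orders and dimensions, which we do not address.

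The ingredients of our argument have precedents. The use of the square root of a density as a subsolution goes back to M.~and T.~Hoffmann-Ostenhof \cite{HO}. Splitting off the low energy part of an orthonormal system and bounding it by Bessel's inequality is the method of Rumin \cite{Rumin}; see \cite{NT} for a version with the heat semigroup. For a single eigenfunction, running the semigroup from a maximum point, for a time inversely proportional to the potential, is a device of Rachh and Steinerberger \cite{RaSt}, adapted to nonlocal operators in \cite{BL}. Differences of two powers are well-known barriers for Hardy potentials; see \cite{LSW} and the references there. Jakubowski, Kaleta and Szczypkowski \cite{JKS} bound individual eigenfunctions of $C_\kappa$, $\kappa<2/\pi$, by Duhamel's formula and a self-improving estimate, with \cite{BGJP} as input. Finally, subordination and the truncation of the potential also appear in \cite[Section~2]{FM}. Our contribution is to observe that these ideas can be combined at a single maximum point, and that they then suffice for the full theorem.


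\subsection*{Structure of this paper}
Section \ref{s:chandra} contains the complete proof of Theorem \ref{main}. Section \ref{s:dirac} adapts it to prove Theorem \ref{main2}.


\section{Chandrasekhar--Coulomb operator}
\label{s:chandra}

\subsection{Reduction to bounded potentials}

For $0<\sigma\leq1$ let
$$
m_\sigma(x) := |x|^{-\sigma}\,\one(|x|\leq1) + |x|^{-3/4}\,\one(|x|>1) \,.
$$
In this section we fix $0<\kappa\leq2/\pi$ and abbreviate
$$
T:=\sqrt{1-\Delta}-1 \,,\qquad V(x):=\kappa\,|x|^{-1} \,,\qquad \eta:=\eta_\kappa \,.
$$
The symbol $\lesssim$ denotes an inequality up to an absolute constant, and $\lesssim_\kappa$ one up to a constant depending only on $\kappa$.

\begin{proposition}
	\label{bounded}
	There is an $A_\kappa<\infty$ with the following property. Let $W$ be a bounded Lipschitz function with $0\leq W\leq V$, and let $\psi_1,\ldots,\psi_N$ be orthonormal eigenfunctions of $T-W$ with negative eigenvalues. Then
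	$$
	\sum_{n=1}^N |\psi_n(x)|^2 \leq A_\kappa\, m_\eta(x)^2
	\qquad\text{for all}\ x\neq0 \,.
	$$
\end{proposition}

The theorem follows from this by a routine limiting argument, which we give first.

\begin{proof}[Proof of Theorem \ref{main} given Proposition \ref{bounded}]
	Let $H_j:=T-\min\{V,j\}$ for $j\in\N$. The potential is bounded and vanishes at infinity, so the negative spectrum of $H_j$ is discrete by Weyl's theorem. On $H^{1/2}(\R^3)$, which is a form core for $C_\kappa$, the forms of $H_j$ decrease to that of $C_\kappa$. Hence $H_j\to C_\kappa$ in the strong resolvent sense, and $\chi(H_j)\to\chi(C_\kappa)$ strongly for every bounded continuous $\chi$ \cite[Theorems S.16 and VIII.20]{RS}. If $0\leq\chi\leq\one_{(-\infty,0)}$ and $\Omega\subset\R^3$ is measurable, then Fatou's lemma and the proposition give
	$$
	\tr \one_\Omega\,\chi(C_\kappa)\,\one_\Omega
	\leq \liminf_{j\to\infty} \tr \one_\Omega\,\chi(H_j)\,\one_\Omega
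	\leq A_\kappa\int_\Omega m_\eta^2\,dx \,.
	$$
	Letting $\chi$ increase to $\one_{(-\infty,0)}$, we obtain the theorem for almost every $x$.

	To obtain it for every $x\neq0$, it is enough to check that an eigenfunction $\psi$ of $C_\kappa$ with eigenvalue $E<0$ is continuous there. Testing the eigenvalue equation with Schwartz functions shows that $\psi=G*F$, where $F:=(1+E+V)\psi$ and $G$ is the kernel of $(T+1)^{-1}$. By \eqref{eq:subord} below, $G$ is integrable, and it is continuous away from the origin. The function $F$ is locally integrable and, by what we just proved, essentially bounded on $\{|y|>\epsilon\}$ for each $\epsilon>0$. Splitting $F$ at $|y|=\epsilon$, we see that $G*F$ is continuous on $\{|x|>\epsilon\}$.
\end{proof}


\subsection{Three facts about convolutions}

First, let $g_\tau(x):=(4\pi\tau)^{-3/2}\me{-|x|^2/(4\tau)}$ be the kernel of $\me{\tau\Delta}$. Writing $\me{-t\sqrt a}$ and $a^{-1/2}$ as Laplace transforms and inserting $a=1-\Delta$, we find that $\me{-tT}$ and $(T+1)^{-1}$ act by convolution with
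\begin{equation}
	\label{eq:subord}
	p_t := \int_0^\infty \frac{t\,\me{t-\tau-t^2/(4\tau)}}{\sqrt{4\pi\tau^3}}\,g_\tau\,d\tau
	\qquad\text{and}\qquad
	G := \int_0^\infty \frac{\me{-\tau}}{\sqrt{\pi\tau}}\,g_\tau\,d\tau \,.
\end{equation}
Both functions are positive, radial and decreasing. They have integral one, since both symbols equal one at $\xi=0$. Moreover,
\begin{equation}
	\label{eq:free}
	\|p_t\|_2 \lesssim t^{-3/4}+t^{-3/2}
	\qquad\text{and}\qquad
	G(x)\leq\frac{1}{2\pi^2|x|^2} \,.
\end{equation}
The first bound follows from Plancherel's theorem and $\sqrt{1+|\xi|^2}-1\geq\frac13\min\{|\xi|^2,|\xi|\}$. The second follows by dropping the factor $\me{-\tau}$.

Second, we need the classical formula for the Riesz potential of a power. For $0<\sigma\leq1$ and $x\neq0$,
\begin{equation}
	\label{eq:riesz}
	\begin{split}
		\frac{|x|^{\sigma}}{2\pi^2}\int_{\R^3}\frac{dy}{|x-y|^2\,|y|^{1+\sigma}}
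		& = \frac1\pi\int_0^1\left(s^{-\sigma}+s^{\sigma-2}\right)\ln\frac{1+s}{1-s}\,ds \\
		& = \frac4\pi\sum_{j=1,3,5,\ldots}\frac{1}{j^2-(1-\sigma)^2}
		= \frac1{\Phi(\sigma)} \,.
	\end{split}
\end{equation}
For the first equality, integrate over the angles, put $s=|y|/|x|$, and substitute $s\mapsto1/s$ where $s>1$. The other two come from the power series of the logarithm and the partial fraction expansion of the tangent. The series shows that $\Phi$ is strictly increasing.

Third, averaging increases a slowly varying radial function by at most a constant factor. This is a standard property of Muckenhoupt $A_1$ weights, which we prove in the form we need.

\begin{lemma}
	\label{average}
	Let $q\geq0$ be radial and nonincreasing with $\int_{\R^3}q\,dx=1$, and let $U(x):=(m_\sigma(x)+\delta)/|x|$ with $0<\sigma\leq1$ and $\delta\geq0$. Then $q*U\leq16\,U$ on $\R^3\setminus\{0\}$.
\end{lemma}

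\begin{proof}
	As functions of $|y|$, $U(y)$ is nonincreasing and $|y|^2U(y)$ is nondecreasing. Thus the region $|y|\geq|x|/2$ contributes at most $U(x/2)\leq4U(x)$ to $\int q(x-y)U(y)\,dy$. The assumptions on $q$ imply $q(z)\leq3/(4\pi|z|^3)$, so the remaining region contributes at most
	\begin{equation*}
		\frac{6}{\pi|x|^3}\int_{|y|<|x|/2}\frac{|x|^2\,U(x)}{|y|^2}\,dy = 12\,U(x) \,. \qedhere
	\end{equation*}
\end{proof}


\subsection{Proof of Proposition \ref{bounded}}

We shall compare $f:=(\sum_{n=1}^N|\psi_n|^2)^{1/2}$ with
$$
w(x) := \begin{cases}
	2|x|^{-\eta}-|x|^{-\eta/2} & \text{if}\ 0<|x|\leq1 \,,\\
	|x|^{-3/4} & \text{if}\ |x|>1 \,.
\end{cases}
$$
This function is continuous and satisfies $m_\eta\leq w\leq2m_\eta$.

\medskip

\emph{Step 1.} We show that $f$ is continuous, vanishes at infinity, and satisfies everywhere
\begin{align}
	f & \leq G*\big((1+V)f\big) \,, \label{eq:sub} \\
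	f & \leq \|p_t\|_2+\int_0^t p_s*(Vf)\,ds \qquad\text{for all}\ t>0 \,. \label{eq:duhamel}
\end{align}

Write $(T+\lambda_n)\psi_n=W\psi_n$. By \eqref{eq:kato} we have $0<\lambda_n\leq1$. Since $\psi_n\in H^1(\R^3)$ and $W$ is bounded and Lipschitz, $W\psi_n$ belongs to $H^1(\R^3)$. Therefore $\psi_n\in H^2(\R^3)$, so $\psi_n$ is continuous and vanishes at infinity. The eigenvalue equation gives
\begin{align*}
	\psi_n & = G*\big((1-\lambda_n+W)\psi_n\big) \,,\\
	\psi_n & = \me{-t\lambda_n}\,p_t*\psi_n+\int_0^t\me{-s\lambda_n}\,p_s*(W\psi_n)\,ds \,,
\end{align*}
where the second line is the identity $1=\me{-ta}+\int_0^t\me{-sa}a\,ds$ for $a=T+\lambda_n$. All terms are continuous, so both lines hold at every point. We take the $\ell^2$ norm with respect to $n$ and move it inside the integrals by Minkowski's inequality. Since $|1-\lambda_n+W|\leq1+V$, the first line yields \eqref{eq:sub}. The second yields \eqref{eq:duhamel}, because the exponentials are at most one and, by Bessel's inequality,
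$$
\sum_{n=1}^N|p_t*\psi_n(x)|^2 = \sum_{n=1}^N|\langle p_t(x-\cdot),\psi_n\rangle|^2 \leq \|p_t\|_2^2 \,.
$$

\medskip

\emph{Step 2.} We show that there is an $r_\kappa>0$, depending only on $\kappa$, such that
\begin{equation}
	\label{eq:super}
	G*\big((1+V)(w+1)\big)(x) < w(x) \qquad\text{for}\ 0<|x|<r_\kappa \,.
\end{equation}

Outside the unit ball we have $(1+V)(w+1)\leq4$, so this region contributes at most $4$ to the convolution. For $|y|\leq1$ we have
$$
(1+V)(w+1) \leq Vw+4|y|^{-1}
\leq 2\kappa\,|y|^{-1-\eta}-\kappa\,|y|^{-1-\eta/2}+4\,|y|^{-1-\eta/4} \,.
$$
In this region we replace $G$ by its upper bound from \eqref{eq:free} and then apply \eqref{eq:riesz} to each of the three powers. Restricting the integral over $\R^3$ in \eqref{eq:riesz} to the unit ball changes it only by $O(1)$ as $x\to0$. Since $\kappa=\Phi(\eta)$, the left side of \eqref{eq:super} is therefore at most
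$$
2|x|^{-\eta}-\frac{\Phi(\eta)}{\Phi(\eta/2)}\,|x|^{-\eta/2}+O\big(|x|^{-\eta/4}\big)
\qquad\text{as}\ x\to0 \,.
$$
As $\Phi(\eta)>\Phi(\eta/2)$, this is less than $w(x)$ for small $|x|$.

\medskip

\emph{Step 3.} Let $0<\delta\leq1$. The quotient $f/(w+\delta)$ is continuous on $\R^3\setminus\{0\}$ and tends to zero at the origin and at infinity. It therefore attains its maximum $M>0$ at some $x_0\neq0$, that is,
$$
f\leq M(w+\delta) \qquad\text{and}\qquad f(x_0)=M(w(x_0)+\delta) \,.
$$
If $|x_0|<r_\kappa$, then \eqref{eq:sub} and \eqref{eq:super} give $f(x_0)<Mw(x_0)$, which is impossible. Thus $|x_0|\geq r_\kappa$.

Since $Vf\leq2M(m_\eta+\delta)/|x|$, Lemma \ref{average} shows that for all $s>0$,
$$
p_s*(Vf)(x_0) \leq 32M\,\frac{m_\eta(x_0)+\delta}{|x_0|} \leq \frac{32}{|x_0|}\,f(x_0) \,.
$$
Hence \eqref{eq:duhamel} with $t=|x_0|/64$ implies $f(x_0)\leq\|p_t\|_2+\frac12f(x_0)$. Using \eqref{eq:free} and $|x_0|\geq r_\kappa$, we conclude that
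$$
Mw(x_0) \leq f(x_0) \leq 2\|p_t\|_2 \lesssim |x_0|^{-3/4}+|x_0|^{-3/2} \lesssim_\kappa w(x_0) \,.
$$
So $M\lesssim_\kappa1$, and consequently $f\lesssim_\kappa m_\eta+\delta$. Letting $\delta\to0$ proves Proposition \ref{bounded}, and with it Theorem \ref{main}.\qed


\section{Dirac--Coulomb operator}
\label{s:dirac}

For $D_\nu$ we replace the barrier by a look at the radial equation near the origin. The rest of the argument is almost unchanged. In this section $V(x):=\nu|x|^{-1}$, $m:=m_{\Sigma_\nu}$ and $\gamma_k:=\sqrt{k^2-\nu^2}$.

\subsection{The form of the eigenfunctions}

We use the following consequences of the classical solution of the eigenvalue problem by Darwin and Gordon. They can be found in \cite[Sections 4.6 and 7.4]{Thaller}, and are recalled in the present conventions, for $0<\nu\leq1$, in \cite[Section 4]{FM}.

For $E_*<1$ the range of $\one_{[0,E_*]}(D_\nu)$ has a finite orthonormal basis of eigenfunctions $\psi_1,\ldots,\psi_N$, with eigenvalues $E_1,\ldots,E_N$. The function $f:=(\sum_{n=1}^N|\psi_n|^2)^{1/2}$ is radial, and $r^2f(r)^2$ is a finite sum of terms $\frac{|k|}{2\pi}|u(r)|^2$. In each term $k\in\Z\setminus\{0\}$, and $u:(0,\infty)\to\C^2$ solves, for some $E\in[0,E_*]$, the radial Dirac equation
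\begin{equation}
	\label{eq:radial}
	ru' = (P+rQ)u \,,\qquad
	P:=\begin{pmatrix} k & \nu \\ -\nu & -k \end{pmatrix},\quad
	Q:=\begin{pmatrix} 0 & 1+E \\ 1-E & 0 \end{pmatrix}.
\end{equation}
Moreover, $u(r)$ equals $r^{\gamma_k}\me{-r\sqrt{1-E^2}}$ times a $\C^2$-valued polynomial. We need no information about these polynomials or their normalization.

In particular, $f$ is continuous away from the origin and decays exponentially, and $Vf$ is integrable.


\subsection{Proof of Theorem \ref{main2}}

Since $E_*<1$ is arbitrary, it suffices to prove $f\lesssim m$.

\medskip

\emph{Step 1.} With $r_0:=1/20$ we show that
\begin{equation}
	\label{eq:inner}
	\frac{f(r)}{m(r)} \leq 3\,\frac{f(r_0)}{m(r_0)} \qquad\text{for}\ 0<r\leq r_0 \,.
\end{equation}

Take one of the functions $u$ and expand it as $u(r)=r^\gamma\sum_{j\geq0}a_jr^j$, where $\gamma=\gamma_k$. By \eqref{eq:radial}, $(\gamma+j-P)a_j=Qa_{j-1}$ for $j\geq1$. Since $P^2=\gamma^2$ and $\|P\|\leq|k|+\nu\leq\gamma+2$, we have
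$$
\|(\gamma+j-P)^{-1}\| = \frac{\|\gamma+j+P\|}{j(2\gamma+j)} \leq \frac{2\gamma+j+2}{j(2\gamma+j)} \leq \frac3j \,.
$$
Together with $\|Q\|\leq2$ this gives $|a_j|\leq6^j|a_0|/j!$. Hence, for $r\leq r_0$,
$$
|r^{-\gamma}u(r)-a_0| \leq (\me{6r}-1)\,|a_0| \leq \tfrac12|a_0| \,,
$$
and therefore $|u(r)|\leq3(r/r_0)^{\gamma_k}|u(r_0)|\leq3(r/r_0)^{\gamma_1}|u(r_0)|$. Squaring and summing, we obtain \eqref{eq:inner}, because $m(r)=r^{\gamma_1-1}$ for $r\leq1$.

\medskip

\emph{Step 2.} We show that, with an absolute constant $c$, for each $t>0$,
\begin{equation}
	\label{eq:duhameldirac}
	f \leq 2\|g_t\|_2+c\int_0^t(1+s^{-1/2})\,g_{2s}*(Vf)\,ds
	\qquad\text{almost everywhere} \,.
\end{equation}

Let $D_0:=-i\balpha\cdot\nabla+\beta$. By Hardy's inequality the domain of $D_\nu$ contains $H^1(\R^3:\C^4)$, so $(D_0-E_n)\psi_n=V\psi_n$ in the sense of tempered distributions. We apply $D_0+E_n$ and find, with $\lambda_n:=1-E_n^2>0$,
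$$
(-\Delta+\lambda_n)\psi_n = (D_0+E_n)(V\psi_n) \,.
$$
Here $V\psi_n$ is integrable. Using $1=\me{-ta}+\int_0^t\me{-sa}a\,ds$ in Fourier space with $a=|\xi|^2+\lambda_n$, we get
$$
\psi_n = \me{-t\lambda_n}\,g_t*\psi_n+\int_0^t\me{-s\lambda_n}\,\big((D_0+E_n)g_s\big)*(V\psi_n)\,ds \,.
$$
The matrix $(D_0+E_n)g_s$ has norm at most $|\nabla g_s|+2g_s\leq c\,(1+s^{-1/2})\,g_{2s}$. In particular, the integral converges in $L^1$. Now \eqref{eq:duhameldirac} follows from the inequalities of Minkowski and Bessel, just as \eqref{eq:duhamel} did. The factor $2$ appears because Bessel's inequality is applied once for each of the four components.

\medskip

\emph{Step 3.} Since $f$ decays exponentially, $f/m$ attains its maximum $M$ over $\{|x|\geq r_0\}$ at some point $x_0$. By \eqref{eq:inner}, $f\leq3Mm$ on all of $\R^3\setminus\{0\}$. We insert this into \eqref{eq:duhameldirac} and use Lemma \ref{average} to find
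$$
f(x) \leq 2(8\pi t)^{-3/4}+48c\,\frac{t+2\sqrt t}{|x|}\,Mm(x) \,.
$$
By continuity this holds for every $x\neq0$. We take $x=x_0$ and $t=\epsilon|x_0|$, where the absolute constant $\epsilon>0$ satisfies $48c\,(\epsilon+2\sqrt{\epsilon/r_0})\leq\frac12$. The last term is then at most $\frac12Mm(x_0)=\frac12f(x_0)$, and so
$$
Mm(x_0) = f(x_0) \lesssim |x_0|^{-3/4} \leq r_0^{-3/4}\,m(x_0) \,.
$$
Thus $M\lesssim1$, which proves Theorem \ref{main2}.\qed


\end{document}
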